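\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lin}{\mathcal{L}}

\title{\bf Logarithmic lag and flattening\\ for reaction-diffusion equations in $\R^N$:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider a solution of the Fisher-KPP equation in $\R^N$ which starts from the indicator function of a subgraph. By a theorem of Hamel and Rossi, if the graph descends faster than a certain multiple of the logarithm, then the solution has the same logarithmic lag as a solution with compact initial support. We give a short proof based on two explicit barriers, both checked with a single identity. It uses neither traveling fronts nor any known estimate of the lag. We also observe that the lower bound on the level sets requires slightly more than $C^1$ regularity of the reaction at $0$. Lastly, we give short proofs of the two flattening theorems obtained by the same authors for general reactions.
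\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General framework}

We consider the equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u),\qquad t>0,\quad x=(x',x_N)\in\R^{N-1}\times\R,
\end{equation}
where $N\ge2$, $f\in C^1([0,1])$ and $f(0)=f(1)=0$. Unless otherwise stated, $u$ is the solution with initial datum
\begin{equation}\label{u0}
u_0=\1_U,\qquad U=\{x\in\R^N:x_N\le\gamma(x')\},
\end{equation}
where $\gamma:\R^{N-1}\to\R$ is measurable and locally bounded.

The maximum principle and parabolic estimates give the following standard facts. For $t>0$, one has $0<u<1$ and $\partial_{x_N}u<0$, and $u$ goes from $1$ to $0$ along each vertical line. The first and second space derivatives of $u$ are bounded for $t\ge1$. The level set of value $\lambda\in(0,1)$ is therefore a $C^1$ graph $x_N=X_\lambda(t,x')$, which is decreasing in $\lambda$, and
\begin{equation}\label{slope}
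|\nabla_{x'}X_\lambda(t,x')|=\frac{|\nabla_{x'}u|}{|\partial_{x_N}u|}\big(t,x',X_\lambda(t,x')\big).
\end{equation}

\subsection{Main questions and outline of the paper}

Where is the graph of $X_\lambda(t,\cdot)$ at large time, and does it become horizontal? Hamel and Rossi~\cite{HR} answered the first question up to a bounded error, for Fisher-KPP reactions and functions $\gamma$ tending to $-\infty$ fast enough. On the second question they proved two theorems, one for non-coercive $\gamma$ and one for asymptotically conical $\gamma$.

Our main purpose is to give an elementary proof of their theorem on the position, \cite[Theorem~4.2]{HR}. The original proof rests on the fine asymptotic theory of solutions with compact initial support. We replace this theory by one computation, formula~\eqref{identity} below. We then give short proofs of the two flattening results, \cite[Theorems~3.1 and~3.3]{HR}. No result of~\cite{HR} is used.

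Section~\ref{sec:hyp} lists the hypotheses and the background results that we quote. The theorems are stated and compared with earlier work in Sections~\ref{sec:lag} and~\ref{sec:flat}. They are proved in Sections~\ref{sec:prooflag} and~\ref{sec:proofflat}, which are independent of each other.

\subsection{Some notations}

We write $B_r(x)$ and $B'_r(x')$ for the open balls of radius $r$ in $\R^N$ and $\R^{N-1}$, omitting the center when it is the origin. We set $\mathrm{e}_N=(0,\dots,0,1)$ and $s^+=\max(s,0)$. The letter $C$ denotes positive constants.

\section{Standard hypotheses and known results}\label{sec:hyp}

\subsection{Invasion and traveling fronts}

\begin{hypothesis}\label{H1}
There are $\theta\in(0,1)$ and $\rho>0$ such that the solution $v$ of~\eqref{eq} starting from $\theta\1_{B_\rho}$ tends to $1$ locally uniformly as $t\to+\infty$.
\end{hypothesis}

By comparison, the solution of $\dot y=f(y)$, $y(0)=\theta$, then tends to $1$ as well. Hence $f>0$ in $[\theta,1)$.

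\begin{hypothesis}\label{H2}
For some $c>0$, there is a solution $\varphi:\R\to(0,1)$ of
\begin{equation}\label{front}
\varphi''+c\varphi'+f(\varphi)=0,\qquad\varphi(-\infty)=1,\quad\varphi(+\infty)=0.
\end{equation}
\end{hypothesis}

Such a profile satisfies $\varphi'<0$. We shall use the Aronson-Weinberger spreading theorem~\cite{AW}, in the general form given in \cite[Proposition~1.3]{HR1}. It says that, under Hypothesis~\ref{H2}, there is a least speed $c^*$ for which~\eqref{front} is solvable, that $c^*>0$, that Hypothesis~\ref{H1} holds, and that
\begin{equation}\label{spread}
\min_{|x|\le ct}v(t,x)\to1\quad\text{as }t\to+\infty,\quad\text{for every }c\in(0,c^*).
\end{equation}
By comparison after a delay, \eqref{spread} holds for every pair $(\theta,\rho)$ as in Hypothesis~\ref{H1}. This result is needed only for Theorem~\ref{thm:sub}.

\subsection{Fisher-KPP reactions}

The reaction is of Fisher-KPP type if
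\begin{equation}\label{kpp}
0<f(s)\le f'(0)s\quad\text{for }0<s<1.
\end{equation}
In this case $c^*=2\sqrt{f'(0)}$, and Hypothesis~\ref{H1} holds for all $\theta\in(0,1)$ and $\rho>0$. The latter fact is the hair trigger effect~\cite{AW}.

We measure the distance between $f$ and its linearization by the nondecreasing function
\[
\eta(s):=\sup_{0<\sigma\le s}\Big(1-\frac{f(\sigma)}{f'(0)\sigma}\Big)\in[0,1],
\]
which tends to $0$ as $s\to0^+$. For the lower bound on the level sets we assume that
\begin{equation}\label{dini}
\int_0^1\eta(s)\,(\log s)^2\,\frac{ds}{s}<+\infty.
\end{equation}
Integral conditions of this kind are classical in the subject. This one holds whenever $f$ is of class $C^{1,\alpha}$ near $0$ for some $\alpha>0$.

\section{Logarithmic lag}\label{sec:lag}

\subsection{Known results for bounded initial supports}

Let $f$ be a sufficiently regular Fisher-KPP reaction. The level sets of a nontrivial solution with compact initial support are then located at
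\begin{equation}\label{gartner}
|x|=c^*t-\frac{N+2}{c^*}\log t+O(1)\quad\text{as }t\to+\infty.
\end{equation}
This is due to Bramson~\cite{B} in dimension one and to G\"artner~\cite{G} in general. Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR} gave a PDE proof in dimension one, by comparison with a linear Dirichlet problem in a moving frame. Their approach was carried over to $\R^N$ in~\cite{D,RRR}, where convergence to the minimal front is also shown.

\subsection{The main theorem}

\begin{theorem}\label{thm:lag}
Let $f$ satisfy~\eqref{kpp}, and let $u$ solve~\eqref{eq}-\eqref{u0} with
\begin{equation}\label{gammalog}
\limsup_{|x'|\to+\infty}\frac{\gamma(x')}{\log|x'|}<-\frac{2(N-1)}{c^*}.
\end{equation}
\begin{itemize}
\item[\rm(i)] Uniformly in $x'\in\R^{N-1}$ and locally uniformly in $\lambda\in(0,1)$,
\[
X_\lambda(t,x')\le c^*t-\frac{N+2}{c^*}\log t+O(1)\quad\text{as }t\to+\infty.
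\]
\item[\rm(ii)] If $f$ also satisfies~\eqref{dini}, then, locally uniformly in $x'$ and $\lambda$,
\[
X_\lambda(t,x')=c^*t-\frac{N+2}{c^*}\log t+O(1)\quad\text{as }t\to+\infty.
\]
\end{itemize}
\end{theorem}

This is \cite[Theorem~4.2]{HR} with two changes. We do not require $f(s)/s$ to be nonincreasing, and we state a regularity condition in~(ii).

\begin{remark}\label{rem:reg}
Some such condition is necessary, although the statement in~\cite{HR} asks only for $C^1$ regularity. Indeed, take
\[
f(s)=s\Big(1-\frac{1}{\log(e/s)}\Big).
\]
Then $f\in C^1([0,1])$, \eqref{kpp} holds with $c^*=2$, and $f(s)/s$ is decreasing. By Bouin and Henderson \cite[Theorem~1.2\,(iii), with $r=2$, $A=1$]{BH}, the level sets of the one-dimensional solution starting from a step function lie at $2t-(\Theta+o(1))t^{1/3}$, with $\Theta>0$. Under~\eqref{gammalog} the function $\gamma$ is bounded above, so $X_\lambda(t,x')\le2t-(\Theta+o(1))t^{1/3}$ by comparison. Thus the conclusion of~(ii) fails for this $f$.

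In~\cite{HR}, the lower bound is obtained by quoting~\eqref{gartner} for a solution lying below $u$. With that same comparison, (i) implies the conclusion of~(ii) for every Fisher-KPP reaction for which~\eqref{gartner} is valid, whether or not~\eqref{dini} holds. We therefore recover every case covered by the original argument.
\end{remark}

For the upper bound, Hamel and Rossi cover $U$ by balls and add up translates of a solution of~\eqref{eq} with compact initial support. They need the subadditivity of $f$, estimate~\eqref{gartner}, the decay rate of the minimal front, and two tail estimates extracted from~\cite{D}, one on each side of the diffusive scale. We keep their covering, but we add up translates of an explicit supersolution of the linearized equation. None of these ingredients is then needed, and a single elementary series remains to be summed. The same computation gives a subsolution, and hence~(ii).

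Our barriers are perturbations of the profile $ze^{-z-z^2/(4t)}$ which underlies~\cite{HNRR}. The closest constructions known to us are one-dimensional. Alfaro, Giletti and Xiao~\cite{AGX} (see also~\cite{Gi}) multiply a self-similar profile by $1-M/\sqrt t$ and truncate it at $z=1$, which gives supersolutions for lags smaller than Bramson's. Bouin and Henderson~\cite{BH} absorb the nonlinearity by a convex factor in a Gaussian subsolution, which they then match with a traveling front. A different radial supersolution is built in the appendix of~\cite{W}. Here we slightly enlarge the variance of the Gaussian to get a supersolution with the exact lag in $\R^N$. We shift its center to get a subsolution which needs no matching.

\section{The subgraph case: flattening properties}\label{sec:flat}

The next statement is \cite[Theorem~3.1]{HR}.

\begin{theorem}\label{thm:sub}
Assume Hypothesis~\ref{H2}, let $\theta$ be as in Hypothesis~\ref{H1}, and let $u$ solve~\eqref{eq}-\eqref{u0} with
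\begin{equation}\label{noncoercive}
\limsup_{|x'|\to+\infty}\frac{\gamma(x')}{|x'|}\le0.
\end{equation}
If $\lambda\in[\theta,1)$ and $(e'_1,\dots,e'_{N-1})$ is a basis of $\R^{N-1}$, then
\begin{equation}\label{flat1}
\lim_{R\to+\infty}\ \sup_{x'_0\in\R^{N-1}}\ \liminf_{t\to+\infty}\ \min_{\substack{|x'-x'_0|\le R\\ 1\le i\le N-1}}|\nabla_{x'}X_\lambda(t,x')\cdot e'_i|=0.
\end{equation}
\end{theorem}

We follow the idea of~\cite{HR}: a level set which stays tilted rises faster than $c^*$. That this is impossible is deduced there from the general theory of spreading sets \cite[Theorem~2.4]{HR1}. We prove it directly with one supersolution, and we shorten the geometric step.

\begin{theorem}\label{thm:con}
Assume Hypothesis~\ref{H1}, and let $u$ solve~\eqref{eq}-\eqref{u0}. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $\gamma$ is $C^1$ for large $|x'|$, and $\nabla\gamma(x')+\ell x'/|x'|\to0$ as $|x'|\to+\infty$ for some $\ell\ge0$;
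\item[\rm(b)] $\gamma(x')/|x'|\to-\infty$ as $|x'|\to+\infty$;
\item[\rm(c)] for large $|x'|$, $\gamma(x')$ is a nonincreasing function of $|x'-x'_0|$, for some $x'_0\in\R^{N-1}$.
\end{itemize}
Then, for all $R>0$ and $\lambda_0\in(0,1)$, as $t\to+\infty$,
\begin{equation}\label{flat2}
\sup_{|x'|\le R,\ 0<\lambda\le\lambda_0}|\nabla_{x'}X_\lambda(t,x')|\to0
\quad\text{and}\quad
\sup_{|x'|\le R,\ x_N\in\R}|\nabla_{x'}u(t,x)|\to0.
\end{equation}
\end{theorem}

This contains \cite[Theorem~3.3]{HR}. When $N\ge3$, that theorem requires in~(a) the rate $O(|x'|^{-1-\alpha})$ for some $\alpha>0$. Its fourth case, where $\gamma$ is radial about some point with a derivative vanishing at infinity, is included in~(a) with $\ell=0$. As in~\cite{HR}, we use the reflection method of Jones~\cite{J}. We choose hyperplanes with a fixed inclination, instead of hyperplanes determined by $\nabla u$. The Hopf lemma is then not needed, and all cases and dimensions follow from the same two inequalities.

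\section{Logarithmic lag: proof of Theorem~\ref{thm:lag}}\label{sec:prooflag}

After rescaling $t$ and $x$, we may assume that $f'(0)=1$, so that $c^*=2$. Set
\[
k:=\frac{N+2}{2},\qquad m(t):=2t-k\log t,\qquad z:=|x|-m(t),\qquad\mu:=\frac kt-\frac{N-1}{|x|},
\]
and $\Lin:=\partial_t-\Delta-1$. Fix $T\ge1$ such that $m(t)\ge\sqrt N$ for $t\ge T$. For $t\ge T$ and $z>0$, the chain rule gives
\[
\Lin\big(e^{-z}V(t,z)\big)=e^{-z}\big(V_t-V_{zz}+\mu(V_z-V)\big).
\]
Both barriers have the form
\[
w=\alpha(t)\,h(z)\exp\Big(-z-\frac{\zeta^2}{4\tau(t)}\Big),\qquad\zeta=z-\text{constant},
\]
with $\alpha,h,\tau>0$. For such a function the previous formula reads
\begin{equation}\label{identity}
\frac{\Lin w}{w}=\frac{\alpha'}{\alpha}+\frac{(\tau'-1)\zeta^2}{4\tau^2}+\frac1{2\tau}-\frac{h''}{h}+\frac{h'}{h}\Big(\frac\zeta\tau+\mu\Big)-\mu\Big(1+\frac{\zeta}{2\tau}\Big).
\end{equation}
In both applications, the terms of order $1/t$ cancel because $k-(N-1)/2=3/2$.

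\subsection{The upper bound}

\begin{lemma}\label{lem:super}
Let $K:=4k^2+3$. The function
\[
\overline w(t,x):=z\exp\Big(-z-\frac{z^2}{4(t+\sqrt t)}-\frac{K}{\sqrt t}\Big)
\]
satisfies $\Lin\overline w\ge0$ for $t\ge T$ and $z\ge1$.
\end{lemma}

\begin{proof}
With $h=\zeta=z$ and $\tau=t+\sqrt t$, identity~\eqref{identity} becomes
\[
\frac{\Lin\overline w}{\overline w}=\frac{K}{2t^{3/2}}+\frac{z^2}{8\sqrt t\,\tau^2}+\frac{3}{2\tau}-\mu\Big(1+\frac{z}{2\tau}-\frac1z\Big).
\]
The last bracket lies between $0$ and $(2t+z)/(2t)$. Since $|x|\le2t+z$, the coefficient $\mu$ is at most the positive number $k/t-(N-1)/(2t+z)$. Hence
\[
\mu\Big(1+\frac{z}{2\tau}-\frac1z\Big)\le\Big(\frac kt-\frac{N-1}{2t+z}\Big)\frac{2t+z}{2t}=\frac{3}{2t}+\frac{kz}{2t^2}.
\]
Using $\tau\le2t$ and $1/\tau\ge1/t-t^{-3/2}$, we get
\[
t^{3/2}\,\frac{\Lin\overline w}{\overline w}\ge\frac{K-3}{2}+\frac{z^2}{32t}-\frac{kz}{2\sqrt t}=\frac1{32}\Big(\frac{z}{\sqrt t}-8k\Big)^2\ge0.\qedhere
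\]
\end{proof}

\begin{lemma}\label{lem:sum}
Let $u$ start from $\1_U$, where $U$ is any measurable set covered by the balls $B_{\sqrt N}(p)$, $p\in\Lambda\subset\Z^N$. Put $z_p:=|x-p|-m(t+T)$. If $t>0$ and $z_p\ge1$ for all $p\in\Lambda$, then
\[
u(t,x)\le e^{K+2}\sum_{p\in\Lambda}z_pe^{-z_p}.
\]
\end{lemma}

\begin{proof}
The function $u$ is the increasing limit of solutions whose initial supports are covered by finitely many of the balls. We may thus assume that $\Lambda$ is finite. In the region $D:=\{t>0,\ \min_pz_p>1\}$, the function
\[
W(t,x):=e^{K+2}\sum_{p\in\Lambda}\overline w(t+T,x-p)
\]
satisfies $\Lin W\ge0$, whereas $\Lin u\le0$ by~\eqref{kpp}. On the initial boundary of $D$ we have $u=0$. On its lateral boundary some $z_p$ equals $1$, so $W\ge1\ge u$. The maximum principle gives $u\le W$ in $\overline D$. It remains to note that $\overline w\le ze^{-z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}\,{\rm(i)}]
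Let $\Lambda$ be the set of points of $\Z^N$ at distance less than $\sqrt N$ from $U$. By~\eqref{gammalog}, there is $\beta>N-1$ such that, after a vertical translation of $U$,
\[
p_N\le-\beta\log(1+|p'|)\quad\text{for all }p\in\Lambda.
\]
Thus $\Lambda$ consists of layers $\{p_N=-j\}$, $j\ge0$, and the $j$-th layer has at most $(2e^{j/\beta})^{N-1}$ points. Let $x'$ be arbitrary and $x_N=m(t+T)+y$ with $y\ge1$. Then $z_p\ge y+j$ on the $j$-th layer. Since $ze^{-z}$ decreases on $[1,+\infty)$, Lemma~\ref{lem:sum} gives
\[
u\big(t,x',m(t+T)+y\big)\le2^{N-1}e^{K+2}\,ye^{-y}\sum_{j\ge0}(1+j)\,e^{-j(1-(N-1)/\beta)}=Cye^{-y}.
\]
The series converges because $\beta>N-1$. As soon as $Cye^{-y}\le\lambda$, we obtain $X_\lambda(t,x')\le m(t+T)+y$ for all $t>0$ and all $x'$. Since $m(t+T)=m(t)+O(1)$, this proves~(i).
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lag}\,{\rm(ii)}]
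\emph{Step 1: a subsolution.} By~\eqref{dini} and dominated convergence, there is $\delta\in(0,1)$ such that $q(z):=\eta(\delta e^{-z/2})$ satisfies $2\int_0^\infty(s+s^2)q(s)\,ds\le1$. For $z\ge0$, set
\[
h(z):=z+2\int_0^z(z-s)\,s\,q(s)\,ds.
\]
Then $1\le h'\le2$ and $zh'-h=2\int_0^zs^2q(s)\,ds\le1\le h'$. Consequently,
\begin{equation}\label{h}
z\le h\le2z,\qquad h''=2zq\ge qh,\qquad(z-1)h'\le h.
\end{equation}
For $0<\e\le\delta/4$, $t\ge T$ and $z\ge0$, define
\[
\underline w(t,x):=\e\,h(z)\exp\Big(-z-\frac{(z-k-1)^2}{4t}+\frac1{\sqrt t}\Big).
\]
We apply~\eqref{identity} with $\tau=t$ and $\zeta=z-k-1$. Since $\mu\le k/t$, \eqref{h} gives
\[
\frac{h'}{h}\Big(\frac\zeta t+\mu\Big)\le\frac{(z-1)h'}{th}\le\frac1t.
\]
Since $|x|\ge m(t)$, we also have, for large $t$ and all $z>0$,
\[
\mu\Big(1+\frac{\zeta}{2t}\Big)\ge\Big(\frac kt-\frac{N-1}{m(t)}\Big)\Big(1-\frac{k+1}{2t}\Big)\ge\frac3{2t}-\frac{C\log t}{t^2}.
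\]
After increasing $T$, it follows that
\[
\frac{\Lin\underline w}{\underline w}\le-q(z)-\frac{1}{2t^{3/2}}+\frac{C\log t}{t^2}\le-q(z)\quad\text{for }t\ge T,\ z>0.
\]
Moreover $\underline w\le2e\e ze^{-z}\le\delta e^{-z/2}$, so $f(\underline w)\ge(1-q(z))\underline w$ by the definition of $\eta$. Thus $\underline w$ is a subsolution of~\eqref{eq} for $t\ge T$, $z>0$, and it vanishes at $z=0$.

\smallskip
\emph{Step 2: comparison.} Since $f\ge0$ and $U$ contains a ball, comparison with the heat equation gives $u(2T,x)\ge C^{-1}e^{-|x|^2/(5T)}$. On the other hand, $\underline w(T,x)\le C\e e^{-|x|^2/(5T)}$. For $\e$ small enough, the maximum principle therefore yields
\[
u(t+T,x)\ge\underline w(t,x)\quad\text{for }t\ge T,\ z\ge0.
\]
Taking $1\le z\le3$, we find $\kappa\in(0,1)$ such that
\[
u(t+T,\cdot)\ge\kappa\quad\text{in }B_1\big((m(t)+2)\mathrm{e}_N\big),\quad\text{for all }t\ge T.
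\]
Let $\lambda\in(0,1)$ and $R>0$. By the hair trigger effect, the solution starting from $\kappa\1_{B_1}$ exceeds $\lambda$ in $B_R$ at some time $S$. Hence
\[
X_\lambda(t+T+S,x')\ge m(t)+2\quad\text{for }t\ge T,\ |x'|<R.
\]
The same bound holds for all levels below $\lambda$. Together with~(i), this proves~(ii).
\end{proof}

\section{The subgraph case: proofs of Theorems~\ref{thm:sub} and~\ref{thm:con}}\label{sec:proofflat}

\subsection{Proof of Theorem~\ref{thm:sub}}

\begin{lemma}\label{lem:speed}
Under the assumptions of Theorem~\ref{thm:sub}, $\limsup_{t\to+\infty}X_\lambda(t,x')/t\le c^*$ for all $\lambda\in(0,1)$ and $x'\in\R^{N-1}$.
\end{lemma}

\begin{proof}
We steepen the minimal front so that it reaches the value $1$, working in the classical phase-plane variables (see e.g.~\cite{FM}). Let $\varphi$ solve~\eqref{front} with $c=c^*$, and define $P>0$ on $(0,1)$ by $P(\varphi)=-\varphi'$. Then $P'+f/P=c^*$. Moreover $P'$ is bounded. Indeed, $g:=\varphi''/\varphi'=-P'(\varphi)$ solves $g'=-g^2-c^*g-f'(\varphi)$ on the whole line, and a large value of $|g|$ would force blow-up in one direction.

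For $\e\in(0,1)$, set $Q(s):=P(s)+\e((s-\theta)^+)^2$. Since $f>0$ in $[\theta,1)$, we have
\[
Q'+f/Q\le c^*+2\e\quad\text{and}\quad|Q'|\le C\quad\text{in }(0,1),
\]
with $C$ independent of $\e$. The function $1/Q$ is integrable at $1$. It is not integrable at $0$, since it equals $-(\varphi^{-1})'$ in $(0,\theta)$. Hence $z=\int_{\Phi(z)}^1ds/Q(s)$ defines a function $\Phi$ on $[0,+\infty)$ such that $\Phi(0)=1$, $\Phi(+\infty)=0$ and $\Phi'=-Q(\Phi)$ in $(0,+\infty)$.

By~\eqref{noncoercive}, there is $M$ such that $\gamma(x')\le M-1+\e|x'|$ for all $x'$. Put
\[
c:=c^*+(C+N+1)\e,\qquad z:=x_N-\e\sqrt{1+|x'|^2}-M-ct,\qquad\overline u:=\Phi(z).
\]
Then $1\le|\nabla z|^2\le1+\e$ and $\Delta z\ge-(N-1)\e$. In $\{z>0\}$, with $Q$, $Q'$ and $f$ evaluated at $\overline u$, we get
\[
\partial_t\overline u-\Delta\overline u-f=Q\,\big(c-Q'|\nabla z|^2+\Delta z-f/Q\big)\ge0.
\]
Since $\overline u=1$ on $\{z=0\}$ and $u$ vanishes initially in $\{z\ge0\}$, we have $u\le\overline u$ in $\{z\ge0\}$. So $X_\lambda(t,x')\le ct+O(1)$ for fixed $\lambda$ and $x'$, and we let $\e\to0$.
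\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We may assume that $|e'_i|=1$ for all $i$. Fix $\omega>0$ and $c\in(c^*/\sqrt{1+\omega^2},c^*)$, and let $\rho$ and $v$ be as in Hypothesis~\ref{H1}. For $\tau>0$, set
\[
L:=\frac{c\tau}{\sqrt{1+\omega^2}},\qquad r:=\omega L,\qquad d:=\omega(r-\rho)-\rho+L=c\tau\sqrt{1+\omega^2}-(1+\omega)\rho.
\]
We fix $\tau$ so large that:
\begin{itemize}
\item $d>c^*\tau$;
\item $v(\tau,x)\ge\lambda$ for $|x|\le c\tau$, which is possible by~\eqref{spread};
\item each of the $2^{N-1}$ convex cones spanned by $\pm e'_1,\dots,\pm e'_{N-1}$ (with one sign for each vector) contains a ball $B'_\rho(y')$ with $|y'|=r$.
\end{itemize}
Put $R:=r+\rho$. Suppose that, for some $x'_0$ and all large $t$,
\begin{equation}\label{tilt}
|\nabla_{x'}X_\lambda(t,x')\cdot e'_i|\ge\omega\quad\text{for }|x'-x'_0|\le R,\ 1\le i\le N-1.
\end{equation}
At such a time $t$, each of these derivatives has a constant sign in the ball. In the cone given by these signs, integration along rays and the triangle inequality yield
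\[
X_\lambda(t,x'_0+\xi')\ge X_\lambda(t,x'_0)+\omega|\xi'|\quad\text{for }|\xi'|\le R.
\]
Let $B'_\rho(y')$ be the ball chosen in this cone. Then $u(t,\cdot)\ge\lambda\ge\theta$ in the ball of radius $\rho$ centered at
\[
\big(x'_0+y',\ X_\lambda(t,x'_0)+\omega(r-\rho)-\rho\big).
\]
This center lies at distance $\sqrt{r^2+L^2}=c\tau$ from $(x'_0,X_\lambda(t,x'_0)+d)$. Comparison with a translate of $v$ gives
\[
X_\lambda(t+\tau,x'_0)\ge X_\lambda(t,x'_0)+d\quad\text{for all large }t.
\]
Since $d>c^*\tau$, this contradicts Lemma~\ref{lem:speed}. So, for every $x'_0$, \eqref{tilt} fails at arbitrarily large times. The supremum in~\eqref{flat1} is therefore at most $\omega$, for this $R$ and all larger ones.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:con}}

\begin{lemma}\label{lem:refl}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. For all $\e,R>0$, there is $Y$ such that
\[
|\nabla_{x'}u(t,x)|\le\e\,|\partial_{x_N}u(t,x)|\quad\text{for }t>0,\ |x'|\le R,\ x_N\ge Y.
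\]
\end{lemma}

\begin{proof}
In case~(c) we may assume that $x'_0=0$. Given $x$ with $|x'|\le R$ and a unit vector $e'\in\R^{N-1}$, set
\[
\nu:=(e',-\e),\qquad H:=\{y\in\R^N:(y-x)\cdot\nu>0\},
\]
and let $\mathcal R$ be the reflection across $\partial H$. We claim that
\begin{equation}\label{incl}
\mathcal R(U\setminus\overline H)\subset U\quad\text{for }x_N\text{ large, uniformly in }x'\text{ and }e'.
\end{equation}
This means that $u_0\circ\mathcal R\le u_0$ in $H$. By the maximum principle, $u(t,\mathcal R\,\cdot)\le u(t,\cdot)$ in $H$, with equality on $\partial H$. Hence $\nu\cdot\nabla u(t,x)\ge0$, that is, $-e'\cdot\nabla_{x'}u\le\e|\partial_{x_N}u|$ at $(t,x)$. As $e'$ is arbitrary, the lemma follows from~\eqref{incl}.

Suppose that~\eqref{incl} fails along a sequence with $x_N\to+\infty$; we omit the index. There are then points $a\in U$ and $b=\mathcal Ra=a+s\nu\notin U$, with $s=|a'-b'|>0$. From $a_N\le\gamma(a')$ and $a_N-\e s>\gamma(b')$, we get
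\begin{equation}\label{one}
\gamma(a')-\gamma(b')>\e\,|a'-b'|.
\end{equation}
Since $(a+b)/2\in\partial H$ and $b_N<a_N\le\gamma(a')$, we also have
\begin{equation}\label{two}
|a'|\ \ge\ \frac{|a'|^2-|b'|^2}{2s}=-\frac{a'+b'}{2}\cdot e'\ \ge\ \e\big(x_N-\gamma(a')\big)-R.
\end{equation}
As $\gamma$ is locally bounded, \eqref{two} forces $|a'|\to+\infty$. It also gives $\gamma(a')\ge-|a'|/\e$ eventually, which is a contradiction in case~(b).

In cases (a) and (c), condition~\eqref{noncoercive} holds, so~\eqref{one} forces $|b'|\to+\infty$ as well. We show that
\begin{equation}\label{three}
\sup\gamma<+\infty\quad\text{and eventually}\quad|b'|>|a'|.
\end{equation}
This is incompatible with~\eqref{two}, whose right-hand side would tend to $+\infty$ while its middle term would be negative.

In case~(c), \eqref{three} follows at once from~\eqref{one}. In case~(a), write $\gamma(y')=G(y')-\ell|y'|$. Then $\nabla G\to0$ at infinity, and so $G(y')=o(|y'|)$. We have $G(a')-G(b')=o(s)$: use the mean value theorem if $s\le|a'|/2$, and the bound $|a'|+|b'|\le5s$ otherwise. Thus~\eqref{one} gives $\ell(|b'|-|a'|)>0$ eventually. In particular $\ell>0$, and~\eqref{three} follows.
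\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Fix $\e>0$ and take $Y$ from Lemma~\ref{lem:refl}. The set $U$ contains a ball of radius $\rho$. By Hypothesis~\ref{H1} and the monotonicity in $x_N$, $u(t,\cdot)\to1$ uniformly in $\{|x'|\le R+1,\ x_N\le Y+1\}$. For large $t$, we thus have $X_\lambda(t,x')\ge Y$ whenever $|x'|\le R$ and $\lambda\le\lambda_0$. Then $|\nabla_{x'}X_\lambda(t,x')|\le\e$ by~\eqref{slope}, which proves the first limit in~\eqref{flat2}.

Since the second derivatives of $u$ are bounded for $t\ge1$, it also follows that $\nabla u(t,\cdot)\to0$ uniformly in $\{|x'|\le R,\ x_N\le Y\}$. In $\{|x'|\le R,\ x_N\ge Y\}$, Lemma~\ref{lem:refl} gives $|\nabla_{x'}u|\le C\e$ for $t\ge1$, with $C$ independent of $\e$. This proves the second limit.
\end{proof}

\end{document}
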